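# Work Sum Rule for Interacting Open Quantum Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hilbert-space partition of entropy, and the Work Sum Rule built on it, have been available only for independent particles. We construct them for fermions with arbitrary interactions, in or out of equilibrium. To every number-conserving many-body state we assign a positive one-body matrix whose trace is the exact von Neumann entropy, and which reproduces the known partition for independent fermions. The underlying rule is fixed by four axioms and divides the tunnel coupling equally. The Work Sum Rule then holds for quasi-static driving and for unitary driving at any speed. We bound the nonlocal work sharply in terms of the coupling energy, and show that interactions remove the ceiling of 2 on the advantage of a gate-driven quantum lever. The local Maxwell relation is lost, and we prove that no non-negative partition can retain it in general.

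---

When a quantum system is strongly coupled to its surroundings, a local First Law requires a rule for dividing energy and entropy across the interface [1–4]. Kumar, Webb, and Stafford [5] showed that among the rules giving the system a fraction $\alpha$ of the coupling, only $\alpha=1/2$ yields a non-singular entropy. They also derived a Work Sum Rule containing a nonlocal contribution. Their subsystem entropy [5,6] is

$$S_\gamma=\operatorname{tr}\{\Pi_\gamma\,\sigma(C)\},\qquad \sigma(x)=-x\ln x-(1-x)\ln(1-x). \tag{1}$$

Here $\Pi_\gamma$ projects onto a subspace $\gamma$ of the single-particle space, $\operatorname{tr}$ is the single-particle trace, and $C_{ij}=\langle a_j^\dagger a_i\rangle$. In equilibrium, Eq. (1) is an integral over the local density of states (LDOS).

The theory has since been extended to finite subsystems [7] and to nonequilibrium entropy currents [8–10], and many-body observables have been partitioned [8]. The entropy in these works is still that of independent particles, and its two obvious extensions fail. A half-filled Hubbard atom has entropy $\ln2$ as $T\to0$, whereas Eq. (1) gives $2\ln2$ and the integral over the interacting LDOS gives zero.

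In this Letter, we partition the exact entropy of an interacting state into non-negative local shares. We use this partition to extend the Work Sum Rule to arbitrary interactions and driving speeds, and to bound the nonlocal work.

The universe consists of $n$ fermionic orbitals, with $n$ finite but arbitrary. Its Hamiltonian $H(t)$ and density matrix $\rho$ commute with the particle number and are otherwise unrestricted. We take $H$ normal ordered with no constant term, write $S(\rho)=-\operatorname{Tr}\rho\ln\rho$, and set $k_B=1$ and $\beta=1/T$.

Imagine sending all the fermions through a barrier with transmission matrix $X$, $0\le X\le\mathbb 1$, into an initially empty space. The transmitted state $\rho_X$ is the state whose normal-ordered correlation functions follow from those of $\rho$ by the substitution

$$a_i\to\sum_j(\sqrt X)_{ij}\,a_j . \tag{2}$$

Thus $X=0$ gives the vacuum, $X=\mathbb 1$ gives $\rho$, and $X=\Pi_\gamma$ gives the reduced state $\rho_\gamma$. For a state function $F$, let $\mathcal F(X)=F(\rho_X)$, with gradient defined by $d\mathcal F=\operatorname{tr}\{\nabla\mathcal F\,dX\}$. We open the barrier uniformly and credit each subspace with the increments due to its own transmission:

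$$F_\gamma:=\int_0^1d\eta\;\operatorname{tr}\{\Pi_\gamma\nabla\mathcal F(\eta\mathbb 1)\}. \tag{3}$$

This is a matrix version of the diagonal formula of cooperative game theory [11].

For the particle number, Eq. (3) gives the usual occupancy $N_\gamma=\langle N|_\gamma\rangle$. For the energy, a term with $2k$ field operators, $j$ of them in $\gamma$, receives the weight $\int_0^1(j/2)\eta^{k-1}d\eta=j/2k$. Hence $U_\gamma=\langle H|_\gamma\rangle$, where $H|_\gamma$ is the many-body partition of Ref. [8]. For the entropy, with $\mathcal S(X)=S(\rho_X)$,

$$S_\gamma=\operatorname{tr}\{\Pi_\gamma\mathsf s\},\qquad \mathsf s:=\int_0^1d\eta\,\nabla\mathcal S(\eta\mathbb 1). \tag{4}$$

Our central result is that *for every $\rho$, this integral converges and satisfies*

$$\operatorname{tr}\mathsf s=S(\rho),\qquad 0\le\mathsf s\le\sigma(C)\le(\ln2)\,\mathbb 1, \tag{5}$$

*with $\mathsf s=\sigma(C)$ if and only if $\rho$ is Gaussian* (see Appendices A and B). The shares are therefore non-negative and additive in every single-particle basis. They reduce to Eq. (1) for independent fermions. They all vanish in a pure state, however entangled, so the Third Law holds locally whenever the ground state is nondegenerate.

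Positivity is the delicate point, because the integrand of Eq. (4) can be negative. It follows by pairing the transmitted state at $\eta$ with the reflected state at $1-\eta$ and applying the weak monotonicity of entropy [12]. Related ideas appear in the concavity of entropy under optical loss [13] and in the pairing of conditional entropies along a chain [14].

With $\bar\gamma$ the complement of $\gamma$, we also find

$$S(\rho)-S(\rho_{\bar\gamma})\le S_\gamma\le S(\rho_\gamma), \tag{6}$$

so an uncorrelated subsystem receives its ordinary entropy. Large reservoirs cause no singularity (see Appendix C). The share $S_\gamma$ is continuous in $\rho$ uniformly in $n$, and it has a limit for every state of an infinite lattice. In a translation-invariant state, the share of one site is the entropy density.

The rule (3) is unique in the following sense (see Appendix D). Suppose a rule assigns a Hermitian matrix of shares to each function $\mathcal F(X)$. Require that it be linear, that the shares sum to the total, that it be continuous as the endpoints $X=0,\mathbb 1$ are approached, and that an orbital whose transmission never lowers $\mathcal F$ receive a non-negative share. Then the rule is Eq. (3). No symmetry between system and reservoir is assumed.

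We now turn to work. Let $H(t)=H_S(t)+H_R+H_{SR}(t)$, where both $H_S$ and $H_R$ may contain arbitrary interactions and $H_{SR}=\sum_{k,l}(V_{kl}c_k^\dagger d_l+\text{h.c.})$. Equation (3) gives

$$H|_S=H_S+\tfrac12H_{SR},\qquad H|_R=H_R+\tfrac12H_{SR}. \tag{7}$$

Following Ref. [5], we set $\Omega_\gamma=U_\gamma-TS_\gamma-\mu N_\gamma$ at fixed $T$ and $\mu$, and define the work on $\gamma$ as $W_\gamma=\Delta\Omega_\gamma$. The local First Law is

$$\Delta U_\gamma=T\Delta S_\gamma+\mu\Delta N_\gamma+W_\gamma. \tag{8}$$

Every term depends only on the initial and final $\rho$ and $H$. For quasi-static driving, $\rho$ is the instantaneous Gibbs state, so every term is path independent.

Let $\delta\Omega_R=\Omega_R-\Omega_{R,0}$, where $\Omega_{R,0}$ is the equilibrium grand potential of the uncoupled reservoir. The Work Sum Rule

$$W_{ext}:=\int dt\,\langle\dot H\rangle=\Delta\Omega_S+\Delta(\delta\Omega_R) \tag{9}$$

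holds for quasi-static driving, and for unitary evolution at any speed from any initial state (see Appendix E). If $\rho$ has full rank, then

$$\dot W_\gamma=\langle\dot H|_\gamma\rangle+I^W_\gamma,\qquad I_\gamma^W=\operatorname{Tr}\{\dot\rho\,(H|_\gamma-\mu N|_\gamma-T\hat S_\gamma)\}. \tag{10}$$

The operators $\hat S_\gamma$, given in Eq. (E2), sum to $-\ln\rho$, and the rates of nonlocal work $I_\gamma^W$ sum to zero.

Equation (9) uses only the additivity of the shares. The inequalities (6) turn it into a quantitative constraint. *In equilibrium, at any temperature and for any interactions,*

$$|\delta\Omega_R|\le\tfrac12|\langle H_{SR}\rangle|, \tag{11}$$

*and the constant $1/2$ cannot be lowered* (see Appendices F and G). A quasi-static process from $i$ to $f$ therefore obeys

$$|W_S-W_{ext}|\le\tfrac12\big(|\langle H_{SR}\rangle_i|+|\langle H_{SR}\rangle_f|\big). \tag{12}$$

For unitary driving from equilibrium at any speed, the same right-hand side bounds $W_S-W_{ext}$ from above. Since $|\langle H_{SR}\rangle|\le\operatorname{tr}\sqrt{V^\dagger V}$, these bounds involve only the interface. Independent fermions always have $\delta\Omega_R\le0$ in equilibrium, so a positive value signals interactions.

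We illustrate these results with the Anderson impurity, consisting of two orbitals $b$ and $d$ with repulsion $u\,n_bn_d$ (see Appendix G). In equilibrium with any noninteracting reservoir, at any coupling strength,

$$0\le\operatorname{tr}\{\Pi_S\sigma(C)\}-S_S\le(\beta u)^2/32. \tag{13}$$

Thus Eq. (1), evaluated with the exact $C$, is an upper bound that is correct through first order in $u$.

At low temperature the interaction has a qualitative effect, which is already visible with one reservoir orbital $c$:

$$H_S=\varepsilon_bn_b+\varepsilon_dn_d+u\,n_bn_d,\qquad H_{SR}=V(d^\dagger c+\text{h.c.}),\qquad H_R=0. \tag{14}$$

Reference [7] introduced a quantum lever with advantage $\dot W_S/\dot W_{ext}$. It found a ceiling of 2 in low-temperature perturbation theory and asked whether other configurations could exceed it. Consider a gate drive, which shifts all system levels equally. For independent fermions, we prove that the advantage is below 2 in every geometry, at every coupling and every $T>0$. In the model (14) it is unbounded. A small gate sweep across a charging transition changes the hybridization abruptly, so $W_S$ stays finite while $W_{ext}\to0$.

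These results can be compared with other ways of dividing the interface. The $\alpha$-partitions $U_S=\langle H_S+\alpha H_{SR}\rangle$ [2,5] arise if the barrier is opened unevenly, along $X=\eta^\alpha\Pi_S+\eta^{1-\alpha}\Pi_R$. This path defines entropies $S_S^\alpha$ and $S_R^\alpha$ that are free of the divergence found in Ref. [5]. Even so, *in every entangled pure state one of them is negative unless $\alpha=1/2$* (see Appendix H). The exclusion of $\alpha\ne1/2$ thus survives both interactions and the removal of that divergence.

Two standard frameworks already allow interactions. The reduced entropy $S(\rho_S)$ [15] is not additive and stays positive in an entangled ground state. The entropy obtained from the Hamiltonian of mean force [4] can be negative. Equation (5) excludes both difficulties.

Equation (1) is also the free-fermion entanglement contour of Chen and Vidal [16]. Contours for interacting states have been built from block entropies [14,17], but they do not in general reproduce Eq. (1) exactly. Applied to a reduced state, Eq. (4) gives a non-negative contour that does. We claim its invariance under local unitaries only when they are one-body.

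One property of independent fermions is not retained. Their local quantities obey the equilibrium Maxwell relation

$$\partial S_\gamma/\partial\mu=\partial N_\gamma/\partial T. \tag{15}$$

This loss is unavoidable. *For suitable parameters in Eq. (14), no division $S=S_S+S_R$ into non-negative parts satisfies Eq. (15) for all $T$ and $\mu$* (see Appendix I).

We have shown that the Hilbert-space partition and the Work Sum Rule extend to interacting fermions, with local entropies that remain non-negative and nonlocal work that is controlled by the coupling energy. Three limitations remain. Our uniqueness statement takes the vacuum as its reference, and the particle-hole conjugate construction need not give the same shares. States with anomalous pairing amplitudes are not covered. Finally, the sum rule and the Third Law are proved for finite universes of arbitrary size, and we have not determined the limit $T\to0$ taken after the reservoir becomes infinite.

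## Appendix A: Partially transmitted states

### 1. Definitions and regularity

Let $K$ be a contraction between single-particle spaces. Define the channel $\Lambda_K$ by second quantizing the isometry $v\mapsto(Kv,\sqrt{\mathbb 1-K^\dagger K}\,v)$ and discarding the second summand. It acts on normal-ordered correlation functions by $a\to Ka$. These functions determine the state, so $\Lambda_L\Lambda_K=\Lambda_{LK}$ and $\rho_X=\Lambda_{\sqrt X}\rho$.

By the polar decomposition of $K$, the states $\Lambda_K\rho$ and $\rho_{K^\dagger K}$ differ only by a change of orbital basis and by empty orbitals. Hence

$$S(\Lambda_K\rho)=\mathcal S(K^\dagger K). \tag{A1}$$

For one orbital with transmission $x$, the channel is $\rho\mapsto x^{a^\dagger a/2}[\rho+(1-x)a\rho a^\dagger]x^{a^\dagger a/2}$. The maps $\mathcal J_i\rho=a_i\rho a_i^\dagger$ commute and square to zero. Working in the eigenbasis of $X$, with eigenvalues $x_i$, we obtain

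$$\rho_X=\Gamma(\sqrt X)\,B(X)\,\Gamma(\sqrt X),\qquad B(X)=\prod_i[1+(1-x_i)\mathcal J_i]\rho=e^{\mathcal J(\mathbb 1-X)}\rho. \tag{A2}$$

Here $\Gamma(K)$ applies $K$ to every particle, and $\mathcal J(Q)\rho=\sum_{ij}Q_{ij}a_j\rho a_i^\dagger$. The last form of $B(X)$ is basis independent and polynomial in $X$. In particular, $\mathcal S$ is continuous on $0\le X\le\mathbb 1$.

If $0\le X\le(1-\delta)\mathbb 1$, the product form gives $\delta^nB(0)\le B(X)\le B(0)$. Thus $\rho_X$ has constant rank on the interior $0<X<\mathbb 1$. Writing the entropy as a Cauchy integral around the nonzero eigenvalues shows that $\mathcal S$ is real analytic there.

### 2. Entropy inequalities

Let $X,Y,Z\ge0$ with $X+Y+Z\le\mathbb 1$. Apply the channel of $v\mapsto(\sqrt Xv,\sqrt Yv,\sqrt Zv)$, and label its outputs $1,2,3$. Strong subadditivity and weak monotonicity [12] state that

$$S_{12}+S_{23}\ge S_2+S_{123},\qquad S_{12}+S_{23}\ge S_1+S_3.$$

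They apply here after a Jordan-Wigner transformation in the order $1,2,3$. The state commutes with parity and every block that appears is contiguous, so its fermionic and qubit marginals agree. Equation (A1) then gives

$$\mathcal S(X+Y)+\mathcal S(Y+Z)\ge\mathcal S(Y)+\mathcal S(X+Y+Z), \tag{A3}$$

$$\mathcal S(X+Y)+\mathcal S(Y+Z)\ge\mathcal S(X)+\mathcal S(Z). \tag{A4}$$

Let $P\ge0$ and $0<X\le X'<\mathbb 1$. Insert the triple $(\epsilon P,X,X'-X)$ in Eq. (A3) and the triple $(X,\epsilon P,\mathbb 1-X-\epsilon P)$ in Eq. (A4). Dividing by $\epsilon$ and letting $\epsilon\downarrow0$ yields the matrix inequalities

$$\nabla\mathcal S(X')\le\nabla\mathcal S(X), \tag{A5}$$

$$\nabla\mathcal S(X)+\nabla\mathcal S(\mathbb 1-X)\ge0. \tag{A6}$$

## Appendix B: Derivation of Eqs. (5) and (6)

Write $G(\eta)=\nabla\mathcal S(\eta\mathbb 1)$. By Eq. (A5), $G(\eta)-G(1/2)$ is semidefinite on each half of $(0,1)$. Its trace norm there equals, up to a fixed sign, $d\mathcal S(\eta\mathbb 1)/d\eta-\operatorname{tr}G(1/2)$. This is integrable because $\mathcal S$ is continuous at the endpoints. So Eq. (4) converges absolutely, and $\operatorname{tr}\mathsf s=\mathcal S(\mathbb 1)-\mathcal S(0)=S(\rho)$.

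Positivity follows from Eq. (A6):

$$\mathsf s=\int_0^{1/2}d\eta\,[G(\eta)+G(1-\eta)]\ge0. \tag{B1}$$

For the upper bound, let $\rho^G$ be the number-conserving Gaussian state with the same $C$ as $\rho$. The substitution (2) preserves Wick's theorem. Hence $\rho^G_X$ is Gaussian, and it shares the correlation matrix $\sqrt XC\sqrt X$ with $\rho_X$. Orbitals with occupancy 0 or 1 are frozen in both states, and $\ln\rho_X^G$ is quadratic in the others. The relative entropy $D(\rho\|\tau)=\operatorname{Tr}\rho(\ln\rho-\ln\tau)$ is therefore

$$\mathcal D(X):=D(\rho_X\|\rho_X^G)=\operatorname{tr}\sigma(\sqrt CX\sqrt C)-\mathcal S(X), \tag{B2}$$

where we used that $\sqrt XC\sqrt X$ and $\sqrt CX\sqrt C$ have the same spectrum.

If $0<X\le X'$, then $L=\sqrt X\,X'^{-1/2}$ is a contraction and $\Lambda_{\sqrt X}=\Lambda_L\Lambda_{\sqrt{X'}}$. Relative entropy cannot increase under a channel [18], so $\mathcal D(X)\le\mathcal D(X')$ and $\nabla\mathcal D\ge0$.

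The gradient of $\operatorname{tr}\sigma(\sqrt CX\sqrt C)$ at $\eta\mathbb 1$ is $C\sigma'(\eta C)$, understood as zero on the kernel of $C$. It integrates to $\sigma(C)$. Thus

$$\sigma(C)-\mathsf s=\int_0^1d\eta\,\nabla\mathcal D(\eta\mathbb 1)\ge0,\qquad \operatorname{tr}\{\sigma(C)-\mathsf s\}=D(\rho\|\rho^G). \tag{B3}$$

The last quantity is the nonfreeness of Ref. [19], which vanishes exactly when $\rho=\rho^G$. This proves Eq. (5).

Next let $Q\ge\Pi_\gamma$ be a projector. Equation (A3) with the triple $(\epsilon\Pi_\gamma,\eta Q,\eta(\mathbb 1-Q))$ gives

$$\mathcal S(\eta\mathbb 1+\epsilon\Pi_\gamma)-\mathcal S(\eta\mathbb 1)\le\mathcal S(\eta Q+\epsilon\Pi_\gamma)-\mathcal S(\eta Q).$$

The right side is the corresponding increment for the reduced state $\rho_Q$, regarded as a universe of its own. Differentiating in $\epsilon$ and integrating in $\eta$,

$$S_\gamma(\rho)\le S_\gamma(\rho_Q). \tag{B4}$$

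The choice $Q=\Pi_\gamma$ gives the upper bound in Eq. (6). The same bound for $\bar\gamma$, together with additivity, gives the lower one.

## Appendix C: Extension to large reservoirs

### 1. Uniform continuity

Let $m=\dim\gamma$ and $k(x,y)=\mathcal S(x\Pi_\gamma+y\Pi_{\bar\gamma})$. By Eq. (A3), $k$ is concave in $x$ and its increments in $x$ are non-increasing in $y$. For an integer $M\ge2$, put $x_j=j/M$ and, for $0\le j<M$,

$$p_j=k(x_{j+1},x_j)-k(x_j,x_j),\qquad q_j=k(x_{j+1},x_{j+1})-k(x_j,x_{j+1}).$$

Monotonicity in $y$ gives $\sum_jq_j\le S_\gamma\le\sum_jp_j$. Concavity gives $q_j\ge p_{j+1}$, so the two sums differ by at most $p_0-q_{M-1}$.

Subadditivity gives $p_0=k(1/M,0)\le m\sigma(1/M)$. Equation (A4) with the triple $(\mathbb 1-\Pi_\gamma/M,\Pi_\gamma/M,0)$ gives $q_{M-1}\ge-p_0$. Therefore

$$0\le\sum_jp_j-S_\gamma\le2m\,\sigma(1/M). \tag{C1}$$

Each $p_j$ is a conditional entropy of $m$ orbitals at the output of a channel. Winter's bound [20] states that if $\frac12\|\rho-\rho'\|_1\le\epsilon$, such a conditional entropy changes by at most

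$$w(\epsilon)=2\epsilon m\ln2+(1+\epsilon)\,\sigma\!\left(\tfrac{\epsilon}{1+\epsilon}\right).$$

Hence

$$|S_\gamma(\rho)-S_\gamma(\rho')|\le2m\,\sigma(1/M)+Mw(\epsilon). \tag{C2}$$

For $M\simeq\epsilon^{-1/2}$, this is $O(m\sqrt\epsilon\,\ln\epsilon^{-1})$, independently of $n$.

### 2. Infinite lattices

For a state of an infinite lattice, Eq. (B4) shows that $S_\gamma(\rho_Q)$ is non-increasing as the finite region $Q\supset\gamma$ grows. It is non-negative, so it has a limit $S_\gamma^\infty$ independent of how the regions exhaust the lattice. For a Gaussian state, the strong convergence $QCQ\to C$ gives $S_\gamma^\infty=\operatorname{tr}\{\Pi_\gamma\sigma(C)\}$, the open-system result of Ref. [5].

For a translation-invariant state, take $Q$ to be a cube. Then $S(\rho_Q)=\sum_{x\in Q}S_x(\rho_Q)\ge|Q|\,S_0^\infty$. Conversely, a site farther than $r$ from the boundary contributes at most $S_0(\rho_{Q_r})$, where $Q_r$ is the cube of radius $r$ about the origin. Every other site contributes at most $\ln2$ per orbital. Letting $|Q|\to\infty$ and then $r\to\infty$ gives $S(\rho_Q)/|Q|\to S_0^\infty$.

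## Appendix D: Uniqueness of the partition [Eq. (3)]

Consider real functions $\mathcal F$ that are continuous on $0\le X\le\mathbb 1$, continuously differentiable in the interior, and have $\nabla\mathcal F(\eta\mathbb 1)$ integrable. A rule assigns to each a Hermitian matrix $\phi[\mathcal F]$, with shares $\operatorname{tr}\{\Pi_\gamma\phi[\mathcal F]\}$. We require:

1. $\phi$ is linear.
2. $\operatorname{tr}\phi[\mathcal F]=\mathcal F(\mathbb 1)-\mathcal F(0)$.
3. If $\langle v|\nabla\mathcal F(X)|v\rangle\ge0$ for all interior $X$, then $\langle v|\phi[\mathcal F]|v\rangle\ge0$.
4. $\phi[\mathcal F_\epsilon]\to\phi[\mathcal F]$ as $\epsilon\downarrow0$, where $\mathcal F_\epsilon(X)=\mathcal F(\epsilon\mathbb 1+(1-2\epsilon)X)$.

Equation (3) satisfies all four. The third is modeled on the monotonicity axioms of cost allocation [21]. Here it applies to every superposition $v$, which makes a symmetry axiom unnecessary.

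For $n=1$, axiom 2 already fixes $\phi$. For $n\ge2$ we use the following fact. *If $A$ is Hermitian and indefinite, and a Hermitian $B$ has $\langle v|B|v\rangle=0$ whenever $\langle v|A|v\rangle=0$, then $B$ is a multiple of $A$.*

To prove it, take $v_\pm$ with $\langle v_\pm|A|v_\pm\rangle=\pm1$, and set $v=v_++tv_-$ with $t$ real. The quadratic $\langle v|A|v\rangle$ has two distinct real roots, so $\langle v|B|v\rangle$ is a multiple of it. Comparing coefficients gives $\langle v_+|B|v_+\rangle=-\langle v_-|B|v_-\rangle=:\kappa$. Fixing $v_-$ and varying $v_+$ shows that the form of $B-\kappa A$ vanishes on an open set. Hence $B=\kappa A$.

Now take $\mathcal F=(\operatorname{tr}AX)^r$, with $r\ge1$, $A$ indefinite, and $\operatorname{tr}A\ne0$. Its gradient is everywhere proportional to $A$. Axiom 3 applied to $\pm\mathcal F$ gives $\phi[\mathcal F]=\kappa A$, and axiom 2 gives $\kappa=(\operatorname{tr}A)^{r-1}$. This agrees with Eq. (3).

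By linearity, both sides are polynomials in $A$, so the agreement extends from this open set to all Hermitian $A$. Constants receive zero by axiom 3. Since powers of linear forms span the polynomials, Eq. (3) holds for every polynomial $\mathcal F$.

In particular $\phi[\operatorname{tr}X]=\mathbb 1$. Applying axiom 3 to $\lambda\operatorname{tr}X\pm\mathcal F$, with $\lambda=\sup_X\|\nabla\mathcal F\|$, gives $\|\phi[\mathcal F]\|\le\lambda$. Each $\mathcal F_\epsilon$ is $C^1$ near the compact set $0\le X\le\mathbb 1$, so it is a $C^1$ limit of polynomials there. Therefore

$$\phi[\mathcal F_\epsilon]=\int_\epsilon^{1-\epsilon}d\eta\,\nabla\mathcal F(\eta\mathbb 1),$$

and axiom 4 completes the proof.

## Appendix E: Derivation of Eqs. (9) and (10)

By Eq. (5), $\Omega_S+\Omega_R=\langle H\rangle-TS(\rho)-\mu\langle N\rangle$. In a Gibbs state this equals $-T\ln\operatorname{Tr}e^{-\beta(H-\mu N)}$, whose time derivative is $\langle\dot H\rangle$. Under unitary evolution, $S(\rho)$ and $\langle N\rangle$ are constant and $d\langle H\rangle/dt=\langle\dot H\rangle$. Equation (9) follows in both cases.

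For full-rank $\rho$ and $0<X\le\mathbb 1$, define $\hat L(X)=-\Lambda_{\sqrt X}^\dagger(\ln\rho_X)$, where $\Lambda^\dagger$ is the adjoint channel. Since $\operatorname{Tr}\dot\rho=0$,

$$\partial_t\mathcal S(X)=\operatorname{Tr}\{\dot\rho\,\hat L(X)\}. \tag{E1}$$

Set

$$\hat S_\gamma=\int_0^1d\eta\;\partial_\epsilon\hat L(\eta\mathbb 1+\epsilon\Pi_\gamma)\big|_{\epsilon=0}. \tag{E2}$$

We must check that this converges and that $\partial_t$ commutes with the integral in Eq. (4). Write $X=\eta Y$. By Eq. (A2), $\rho_X=\eta^N\hat R$ with $\hat R=\Gamma(\sqrt Y)B(\eta Y)\Gamma(\sqrt Y)$. Since $B(\eta\mathbb 1)\ge\rho>0$, the operator $\ln\hat R$ is jointly analytic in $(\eta,Y,\rho)$ for $0\le\eta\le1$ and $Y$ near $\mathbb 1$. Then

$$\hat L(X)=-\ln\eta\sum_{ij}X_{ij}a_i^\dagger a_j-\Lambda^\dagger_{\sqrt{\eta Y}}(\ln\hat R).$$

The second term is analytic, because $\eta$ enters $\Lambda^\dagger$ as a factor $\eta^k$ on each normal-ordered $k$-body term. At $\eta=0$ it equals $-\langle0|\ln\hat R|0\rangle=-\ln\operatorname{Tr}\rho=0$ for every $Y$. This zero cancels the factor $1/\eta$ produced by $\partial_\epsilon$.

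The integrand of Eq. (E2) is therefore $-N|_\gamma\ln\eta$ plus a jointly analytic term. Dominated convergence gives $\dot S_\gamma=\operatorname{Tr}\{\dot\rho\hat S_\gamma\}$, and hence Eq. (10). Summing over $\gamma$ gives $\hat L(\mathbb 1)-\hat L(0^+)=-\ln\rho$. The identity $\sum_\gamma I_\gamma^W=0$ is the time derivative of Eq. (9).

## Appendix F: Bounds on nonlocal work [Eqs. (11) and (12)]

Let $\tau_R$ be the Gibbs state of the uncoupled reservoir, and let $\mathcal I=S(\rho_S)+S(\rho_R)-S(\rho)$. In any state,

$$\delta\Omega_R=\tfrac12\langle H_{SR}\rangle+TD(\rho_R\|\tau_R)+T[S(\rho_R)-S_R]. \tag{F1}$$

By Eq. (6), the bracket lies between $0$ and $\mathcal I$. In particular, $\delta\Omega_R\ge\frac12\langle H_{SR}\rangle$ in every state.

In equilibrium we use the variational principle, as in the thermal area law [22]. The Gibbs state has a grand potential no larger than that of $\rho_S\otimes\tau_R$, in which $H_{SR}$ has zero mean. Subtracting the two gives

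$$\langle H_{SR}\rangle+TD(\rho_R\|\tau_R)+T\mathcal I\le0. \tag{F2}$$

Equations (F1) and (F2) imply $\delta\Omega_R\le-\frac12\langle H_{SR}\rangle$, which proves Eq. (11).

By Eq. (9), $W_S-W_{ext}=(\delta\Omega_R)_i-(\delta\Omega_R)_f$, and Eq. (12) follows. Its one-sided version needs only the lower bound on $(\delta\Omega_R)_f$, so the final state can be arbitrary.

For independent fermions with one-body Hamiltonian $h$, the equilibrium share is $\Omega_R=\operatorname{tr}\{\Pi_R\,\omega(h)\}$, where $\omega(\epsilon)=-T\ln(1+e^{-\beta(\epsilon-\mu)})$ is concave. Jensen's inequality in the eigenbasis of $h_R$ gives $\Omega_R\le\operatorname{tr}\omega(h_R)=\Omega_{R,0}$.

## Appendix G: Anderson impurity and quantum lever

### 1. Derivation of Eq. (13)

Write $H=H_0+H_1$, with $H_0$ quadratic up to a constant and $H_1=u(n_b-\frac12)(n_d-\frac12)$. Let $\rho^\lambda$ be the Gibbs state of $H_0+\lambda H_1$, and let $\psi(\lambda)$ be the logarithm of its partition function. The Duhamel two-point function is bounded by the second moment, so $\psi''\le\beta^2\langle H_1^2\rangle=(\beta u)^2/16$.

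Because $\ln\rho^0$ is quadratic, $D(\rho^1\|\rho^0)=D(\rho^1\|\rho^G)+D(\rho^G\|\rho^0)$. Hence

$$D(\rho^1\|\rho^G)\le D(\rho^1\|\rho^0)=\int_0^1d\lambda\,\lambda\psi''(\lambda)\le(\beta u)^2/32.$$

Equation (B3) now gives Eq. (13).

### 2. The lever for independent fermions

A gate drive is $h\to h+g\Pi_S$. Let $|\nu\rangle$ and $\epsilon_\nu$ be the eigenvectors and eigenvalues of $h$, and let $f=\omega'$ be the Fermi function. First-order perturbation theory gives

$$\frac{d\Omega_S}{dg}=\sum_{\nu,\nu'}|\langle\nu|\Pi_S|\nu'\rangle|^2\,\frac{\omega(\epsilon_\nu)-\omega(\epsilon_{\nu'})}{\epsilon_\nu-\epsilon_{\nu'}},$$

where the quotient means $f(\epsilon_\nu)$ at equal energies. The quotient is an average of the monotone function $f$, so it is less than $f(\epsilon_\nu)+f(\epsilon_{\nu'})$. Using $\Pi_S^2=\Pi_S$, we obtain $d\Omega_S/dg<2N_S=2\,dW_{ext}/dg$.

### 3. The interacting lever and sharpness of Eq. (11)

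In Eq. (14), take $u,V>0$, $\mu=\varepsilon_d=0$, and $T\to0$. The entropies are bounded, so $\Omega_R\to\frac12\langle H_{SR}\rangle$ and $\Omega_{R,0}\to0$. The occupancy $n_b$ is conserved. With $E=\sqrt{V^2+u^2/4}$, the lowest states of the two sectors are:

| $n_b$ | Energy | $\langle H_{SR}\rangle$ | $N_S$ |
|---|---|---|---|
| 0 | $-V$ | $-V$ | $1/2$ |
| 1 | $\varepsilon_b+u/2-E$ | $-V^2/E$ | $>1$ |

They cross at $\varepsilon_b=\varepsilon_*:=E-V-u/2<0$.

Set $\varepsilon_b=\varepsilon_*+g$ and $\varepsilon_d=g$, and raise $g$ from $-\delta$ to $\delta$. The ground state passes from $n_b=1$ to $n_b=0$. The external work satisfies $0<W_{ext}\le4\delta$, whereas

$$W_S=W_{ext}-\Delta\Omega_R\;\xrightarrow{\ \delta\to0\ }\;\tfrac12V(1-V/E)>0.$$

The ratio $W_S/W_{ext}$ is thus unbounded, and so is the instantaneous advantage.

For sharpness, take $\varepsilon_d=0$ and $\varepsilon_*<\varepsilon_b<0$. Then $\delta\Omega_R=-V/2$, which saturates Eq. (11) from below. If the impurity is instead regarded as the reservoir, its shift is $-V/2-\varepsilon_b$. This tends to $+V/2$ as $\varepsilon_b\downarrow\varepsilon_*$ and $u\to\infty$, so the bound is also sharp from above.

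## Appendix H: Unequal partitions of the entropy

Let $k(x,y)=\mathcal S(x\Pi_S+y\Pi_R)$ and let $m$ be the number of system orbitals. For $0<\alpha<1$, the increments credited to the system along the uneven path sum to

$$S_S^\alpha=\int_0^1dx\;(\partial_xk)\big(x,x^{(1-\alpha)/\alpha}\big).$$

Concavity and subadditivity give $\partial_xk(x,y)\le k(x,0)/x\le m\,\sigma(\min\{x,\frac12\})/x$. Equation (A6) gives $\partial_xk(x,y)\ge-(\partial_xk)(1-x,1-y)$. The integral therefore converges, with a bound depending only on $m$. The reservoir share is defined in the same way, and the chain rule gives $S_S^\alpha+S_R^\alpha=S(\rho)$.

The path rises strictly with $\alpha$, and $\partial_y\partial_xk\le0$ by Eq. (A5). So $S_S^\alpha$ is non-increasing in $\alpha$. If it took the same value twice, $\partial_y\partial_xk$ would vanish between the two paths, and by analyticity throughout the open square. That would force

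$$\mathcal I=k(1,0)+k(0,1)-k(1,1)-k(0,0)=0.$$

Hence $S_S^\alpha$ is strictly decreasing in every correlated state. In an entangled pure state, $S_S^{1/2}=0$ by Eq. (5). It follows that $S_S^\alpha<0$ for $\alpha>1/2$ and $S_R^\alpha<0$ for $\alpha<1/2$.

## Appendix I: Obstruction to a local Maxwell relation

In Eq. (14), choose $V=1$, $u=3$, $\varepsilon_d=-3/2$, and $\varepsilon_b=-5/4$. Define

$$J(T)=\int_{-\infty}^\infty d\mu\left[N_R(T,\mu)-\frac1{1+e^{-\beta\mu}}\right].$$

Suppose $0\le S_R\le S$ and Eq. (15) holds. The total entropy vanishes as $\mu\to\pm\infty$, so $\int d\mu\,\partial_TN_R=\int d\mu\,\partial_\mu S_R=0$. The $T$ derivative of the subtracted term is odd in $\mu$. Thus $J$ must be constant. We show that it is not.

At high temperature, put $z=e^{\beta\mu}$ and write $J=\varphi(\beta)/\beta$, where

$$\varphi(\beta)=\int_0^\infty\frac{dz}{z}\left[N_R(\beta,z)-\frac z{1+z}\right].$$

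The integrand is a polynomial in $z$ of degree at most two, divided by $(1+z)$ times the cubic partition function. It and its $\beta$ derivatives are $O((1+z)^{-2})$ near $\beta=0$, so $\varphi$ is smooth there.

At $\beta=0$ the state is a diagonal product state, so $\varphi(0)=0$. Also $\partial_\beta N_R=-\operatorname{Cov}(n_c,H)=0$ there, because the diagonal part of $H$ does not contain $n_c$. Hence $\varphi'(0)=0$ and $J(\infty)=0$.

At $T=0$, diagonalizing the $2\times2$ hopping problem in each sector gives:

| Particle number | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| Lowest energy | $0$ | $-2$ | $-7/4$ | $1/4$ |
| $N_R$ | $0$ | $1/5$ | $4/5$ | $1$ |

The ground state changes at $\mu=-2$, $1/4$, and $2$. The integrand of $J$ decays exponentially in $|\mu|$, uniformly for $T\le1$, so

$$J(0^+)=\frac15\cdot2-\frac45\cdot\frac14-\frac15\cdot\frac74=-\frac3{20}\ne J(\infty).$$

No non-negative additive partition can therefore satisfy Eq. (15) in this model.

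## References

[1] M. F. Ludovico, J. S. Lim, M. Moskalets, L. Arrachea, and D. Sánchez, Phys. Rev. B **89**, 161306 (2014).

[2] M. Esposito, M. A. Ochoa, and M. Galperin, Phys. Rev. B **92**, 235440 (2015).

[3] A. Bruch, M. Thomas, S. Viola Kusminskiy, F. von Oppen, and A. Nitzan, Phys. Rev. B **93**, 115318 (2016).

[4] P. Talkner and P. Hänggi, Rev. Mod. Phys. **92**, 041002 (2020).

[5] P. Kumar, C. M. Webb, and C. A. Stafford, Phys. Rev. Lett. **133**, 070404 (2024), arXiv:2402.18855.

[6] A. Shastry, Y. Xu, and C. A. Stafford, J. Chem. Phys. **151**, 064115 (2019).

[7] P. Kumar and C. A. Stafford, arXiv:2410.16721.

[8] C. M. Webb and C. A. Stafford, Entropy **26**, 611 (2024).

[9] M. A. Jimenez-Valencia, P. Kumar, Y. Xu, F. Evers, and C. A. Stafford, arXiv:2509.00645; M. A. Jimenez-Valencia and C. A. Stafford, arXiv:2601.05514.

[10] L. Xiang, J. Jia, and J. Wang, arXiv:2602.02040.

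[11] G. Owen, Management Sci. **18**, P64 (1972); R. J. Aumann and L. S. Shapley, *Values of Non-Atomic Games* (Princeton University Press, 1974).

[12] E. H. Lieb and M. B. Ruskai, J. Math. Phys. **14**, 1938 (1973).

[13] N. Lupu-Gladstein, A. Hertz, K. Heshami, and A. Z. Goldberg, arXiv:2411.03423.

[14] Q. Wen, arXiv:1803.05552; J. Kudler-Flam, I. MacCormack, and S. Ryu, J. Phys. A **52**, 325401 (2019).

[15] M. Esposito, K. Lindenberg, and C. Van den Broeck, New J. Phys. **12**, 013013 (2010).

[16] Y. Chen and G. Vidal, J. Stat. Mech. (2014) P10011, arXiv:1406.1471.

[17] S. Singha Roy, S. N. Santalla, J. Rodríguez-Laguna, and G. Sierra, arXiv:1906.05146.

[18] G. Lindblad, Commun. Math. Phys. **40**, 147 (1975).

[19] A. D. Gottlieb and N. J. Mauser, Int. J. Quantum Inf. **5**, 815 (2007).

[20] A. Winter, Commun. Math. Phys. **347**, 291 (2016).

[21] H. P. Young, Econometrica **53**, 757 (1985).

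[22] M. M. Wolf, F. Verstraete, M. B. Hastings, and J. I. Cirac, Phys. Rev. Lett. **100**, 070502 (2008).
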